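\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\title[Optimal deterministic equivalence]{Optimal deterministic equivalence and a logarithmic law for noisy perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $A$ be any deterministic $N\times N$ matrix and let $G$ have i.i.d.\ centered entries of unit variance. We show that $\log|\det(A+\delta G)|$ is approximated by an explicit function of $\delta$ and of the singular values of $A$, however many of these are small. The error is $o(N)$ whenever $\|A\|/\delta\le e^{o(N)}$, and it is $O(\log(N+\|A\|/\delta))$ if the entries have a fourth moment. Both the range and the rate are optimal. For real matrices, and for complex noise with vanishing pseudo-variance, we also prove a central limit theorem with explicit centering and variance. It holds under a fourth moment assumption as soon as this variance diverges.
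\end{abstract}
\maketitle

\section{Introduction and statement of results}

The empirical measure of the eigenvalues of an $N\times N$ matrix $X$ is $(2\pi N)^{-1}\Delta_z\log|\det(X-z)|$. To describe the spectrum of a non-normal matrix under a small random perturbation, one therefore needs a deterministic approximation of $\log|\det(A+\delta G)|$, where $A$ is deterministic, $G$ is random and $\delta>0$. Write $s_1\ge\dots\ge s_N$ for the singular values of $A$. Basak, Paquette and Zeitouni \cite{BPZ} found such a \emph{deterministic equivalent} for complex Gaussian noise, and Vogel and Zeitouni extended it as follows.

\begin{thm}[{\cite[Theorem 3]{VZ}}]\label{thm:VZ}
Suppose that $\E\|G\|=O(N^{\kappa})$, and that $\|(D+G)^{-1}\|$ is polynomially bounded with probability $1-o(1)$ for deterministic $D$ of polynomially bounded norm. Let $\alpha\in(0,1]$, let $\|A\|$, $\delta^{-1}$ and $\alpha^{-1}$ be polynomially bounded, and suppose that
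\begin{equation}\label{few}
\#\{j:s_j\le\alpha\}\le\nu_NN/\log N,\qquad \nu_N=o(1).
\end{equation}
If $y\delta\ll\alpha N^{-\kappa}$, then with probability at least $1-o(1)-1/y$,
\[
\Big|\log|\det(A+\delta G)|-\sum_{s_j>\alpha}\log s_j\Big|=O(N)\big(\nu_N+\alpha^{-1}N^{\kappa}\delta y\big).
\]
\end{thm}

Condition \eqref{few} says that nearly all singular values lie above the noise level. It cannot be dropped for this class of noise, since $G$ and $2G$ both belong to it and give different answers at $A=0$. For normalized independent entries there is a natural candidate that needs no cut-off, namely
\begin{equation}\label{Phi}
\Phi=\Phi(A,\delta)=\frac12\log\int_0^\infty e^{-t}\prod_{j=1}^N(s_j^2+\delta^2t)\,dt=\frac12\log\E|\det(A+\delta G)|^2 .
\end{equation}
By Markov's inequality $\Phi$ is essentially an upper bound, a fact used for scalar $A$ in \cite[Proposition 48]{TV15}. The difficulty is the lower bound, and two recent papers address it. Touboul \cite[Theorem 6]{Tou} proves that $\log|\det(A+\delta G)|=\Phi+O(N^{2/3})$ with high probability for real Gaussian noise, uniformly in real $A$. Han and Song \cite{HS} compare the log-determinant with the second moment up to $o(N)$. They allow a variance profile, take $A$ diagonal, and impose a Dini condition on the entries which excludes atoms. Universality of the spectrum was known earlier for $\delta=N^{-1/2}$ \cite{TVK}, and for polynomially small $\delta$ under stability hypotheses on $A$ \cite{Wood}.

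In this paper we treat all $A$, all $\delta$ and all entry laws of finite variance. Under a fourth moment assumption we obtain the optimal error and identify the fluctuations.

\begin{ass}\label{ass}
The entries of $G$ are independent copies of a complex random variable $\xi$, whose law does not depend on $N$, with $\E\xi=0$ and $\E|\xi|^2=1$.
\end{ass}

Put
\[
h_m=\E\big[|\xi|^2\min(1,|\xi|^2/m)\big],\qquad H_N=\sum_{m=1}^Nh_m .
\]
Then $H_N=o(N)$. Moreover $H_N=O(N^{2-p/2})$ if $\E|\xi|^p<\infty$ with $2<p<4$, and $H_N=O(\log N)$ if $\E|\xi|^4<\infty$.

\begin{thm}\label{thm:main}
Under Assumption \ref{ass} there are $C,c>0$, depending only on the law of $\xi$, such that the following hold for all $N\ge2$, all complex $N\times N$ matrices $A$ and all $\delta,y>0$.
\begin{enumerate}
\item[(i)] With probability at least $1-C/y-CN^{-1/2}$,
\[
\big|\log|\det(A+\delta G)|-\Phi\big|\le y\big(H_N+\log(N+\|A\|/\delta)\big).
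\]
\item[(ii)] Suppose also that $\E|\xi|^4<\infty$ and $\sup_z\prob(|\xi-z|\le\varepsilon)=O(\varepsilon^\gamma)$ for some $\gamma>0$. Then, with probability at least $1-2e^{-cy}$,
\[
\big|\log|\det(A+\delta G)|-\Phi\big|\le C\log N+y .
\]
\end{enumerate}
\end{thm}

The next term in the expansion is also determined by the integrand in \eqref{Phi}. Let $W=W(A,\delta)$ be the variance of the probability density $e^{-2\Phi}e^{-t}\prod_j(s_j^2+\delta^2t)$ on $(0,\infty)$.

\begin{thm}\label{thm:clt}
Let Assumption \ref{ass} hold with $\E|\xi|^4<\infty$, and let $A=A_N$ and $\delta=\delta_N>0$ be any sequences with $W\to\infty$. Suppose either that $\xi$ and $A$ are real, and put $\beta=1$, or that $\E\xi^2=0$, and put $\beta=2$. Then
\[
\frac{\log|\det(A+\delta G)|-\Phi+\sigma^2}{\sigma}\Longrightarrow\mathcal N(0,1),\qquad\text{where }\ \sigma^2=\frac{\log W}{2\beta}.
\]
\end{thm}

There is no condition here on $\|A\|$ or on the atoms of $\xi$. For $A=0$ we have $W=N+1$, and we recover Girko's logarithmic law, proved for real entries in \cite{NV,BaPZ}; see \cite{LSSX} for weaker moment conditions in that case. For scalar shifts of the complex Ginibre matrix, precise moment asymptotics are in \cite{WW,DS}.

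Theorem \ref{thm:main} implies that the spectrum is universal down to subexponentially small noise.

\begin{cor}\label{cor}
Let Assumption \ref{ass} hold, let $\|A\|=O(1)$ and $e^{-o(N)}\le\delta=O(N^{-1/2})$, and let $\lambda_j$ be the eigenvalues of $A+\delta G$. Then, for every $\varphi\in C_c^\infty(\C)$,
\[
\frac1N\sum_{j=1}^N\varphi(\lambda_j)-\frac1{2\pi N}\int\Delta\varphi(z)\,\Phi(A-z,\delta)\,d^2z\longrightarrow0\quad\text{in probability}.
\]
\end{cor}

\begin{rem}
Since $1\le k!\le N^k$ for $0\le k\le N$, we have
\begin{equation}\label{sandwich}
\prod_j(s_j^2+\delta^2)\le e^{2\Phi}\le\prod_j(s_j^2+N\delta^2).
\end{equation}
In the setting of Theorem \ref{thm:VZ} this gives $\Phi=\sum_{s_j>\alpha}\log s_j+O(N)(\nu_N+N\delta^2\alpha^{-2})$, so the two equivalents agree there.

We check below that $W\ge\sqrt{k/2}$ if $A$ has $k$ singular values in $[0,\delta\sqrt k]$. For $A=-zI$, $\delta=N^{-1/2}$ and $|z|\le1$, the variable $t+N|z|^2$ has a Gamma law of shape $N+1$ conditioned to exceed $N|z|^2$. Hence $W\asymp N$, and Theorem \ref{thm:clt} covers both the bulk and the edge of the circular law.
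\end{rem}

\begin{rem}[Sharpness]
By Theorem \ref{thm:clt} at $A=0$, the term $\log N$ is needed in both parts of Theorem \ref{thm:main}. The dependence on $\|A\|/\delta$ in (i) is needed for \emph{any} deterministic centering. Take $\xi=\pm1$, $\delta=1$ and $A=\diag(L,\dots,L,1)$ with $L\ge N^3$. The Schur complement formula gives
\[
|\det(A+G)|=L^{N-1}e^{O(1)}\big|1+G_{NN}+O(L^{-2/3})\big| .
\]
Thus the values of $\log|\det(A+G)|$ on the two events $G_{NN}=\pm1$ differ by at least $\frac23\log L-O(1)$. In particular, for $L=e^{cN}$ there is no deterministic equivalent with error $o(N)$.

We do not claim that $H_N$ is optimal when $\E|\xi|^4=\infty$. Real noise with non-real $A$, and laws with $0<|\E\xi^2|<1$, are covered by Theorem \ref{thm:main} but not by Theorem \ref{thm:clt}.
\end{rem}

Like Girko and \cite{NV,BaPZ}, we expose the rows one at a time. The quantity we follow is the conditional second moment of the whole determinant. When $m$ rows remain, one of them changes it by a relative amount of order at most $m^{-1/2}$, whatever $A$ is. This gives Theorem \ref{thm:main} with no estimate on intermediate singular values. For Theorem \ref{thm:clt} we show that the quadratic variation of this martingale is measured by the decrease of $\log W$.

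\section{Second moment martingale}

Replacing $A$ by $A/\delta$, we take $\delta=1$ in the proofs of both theorems. Constants, including those implied by $\lesssim$, depend only on the law of $\xi$ unless a subscript says otherwise. The rows of $A$ and $G$ are denoted by $a_i$ and $g_i$, and are viewed as linear forms on $\C^N$.

A \emph{state} is a pair $(I,E)$, where $I\subset\{1,\dots,N\}$, $E\subset\C^N$ is a subspace, and $\#I=\dim E=m$. Let $B:E\to\C^I$ have the components $a_i|_E$, $i\in I$. For $t>0$ put
\[
p(t)=\det(B^*B+t),\quad R(t)=(B^*B+t)^{-1},\quad F=\int_0^\infty e^{-t}p(t)\,dt,\quad\mu(dt)=\frac{e^{-t}p(t)}F\,dt .
\]
For $m=0$ we set $p=F=1$. Operators on $E$ are extended by zero on $E^\perp$ and regarded as $N\times N$ matrices. We write $\av{\cdot}$ for the integral against $\mu$, a dot for $d/dt$, and $\tau$, $W$ for the mean and variance of $\mu$. The measure $\mu$ is a mixture of Gamma laws of shapes $1,\dots,m+1$, and it is log-concave on $(0,\infty)$. Hence
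\begin{equation}\label{tauW}
1\le\tau\le m+1,\qquad\tau\le W\le\tau^2 .
\end{equation}

For $i\in I$ define the following functions of $t$:
\[
u_i=1-a_iRa_i^*,\qquad w_i=Ra_i^*,\qquad Q_i=u_iR+w_iw_i^* .
\]
Let $T_i\ge t$ be the compression of $t+\sum_{l\in I\setminus\{i\}}a_l^*a_l$ to $E$. The formulas for a rank one perturbation give
\begin{equation}\label{T}
\det T_i=pu_i,\qquad Q_i=u_iT_i^{-1}.
\end{equation}
Thus $pu_i$ and $pQ_i$ are polynomials in $t$, and $pu_i$ vanishes at $0$. The numbers $u_i/t$ are the diagonal entries of $(BB^*+t)^{-1}$, which has the same spectrum as $R|_E$. Consequently
\begin{gather}
Q_ia_i^*=w_i,\qquad a_iQ_ia_i^*=1-u_i,\qquad\dot u_i=|w_i|^2\le\|Q_i\|\le u_i/t\le\|R\|,\label{one}\\
\sum_iu_i=t\tr R,\qquad\sum_i(u_i/t)^2\le\|R\|_\HS^2,\qquad\sum_iw_iw_i^*=R-tR^2\le R.\label{sums}
\end{gather}

Since $\dot p=p\tr R$, integration by parts shows that
\begin{equation}\label{ibp}
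\av{\dot\varphi+(\tr R-1)\varphi}=-(p\varphi)(0)/F\qquad\text{whenever $p\varphi$ is a polynomial.}
\end{equation}
Taking $\varphi=1$, $\varphi=t$ and $\varphi=\psi u_i$, with $\psi$ a polynomial, we get
\begin{equation}\label{ibp2}
\av{\tr R}\le1,\qquad\av{t\tr R}=\tau-1,\qquad\av{\psi\tr Q_i}=\av{(\psi-\dot\psi)u_i}.
\end{equation}
In particular, if $B$ has $k$ singular values in $[0,\sqrt k]$, then $\tau-1\ge\av{kt/(k+t)}\ge\tau-2\tau^2/k$. So $W\ge\tau\ge\sqrt{k/2}$, as claimed in the introduction.

Put $\bar Q_i=\av{Q_i}$, $\bar w_i=\av{w_i}=\bar Q_ia_i^*$ and $q_i=\|\bar Q_i\|$. From \eqref{one}, \eqref{sums} and \eqref{ibp2} we obtain the key relations
\begin{equation}\label{key}
a_i\bar Q_ia_i^*+\tr\bar Q_i=1,\qquad\sum_{i\in I}q_i\le1,\qquad v_i:=\|\bar Q_i\|_\HS^2+2|\bar w_i|^2\le2q_i .
\end{equation}

\subsection{The martingale for the perturbed matrix}
Let $i\in I$, and let $x$ be a row vector whose restriction to $E$ has norm $|x|_E>0$. We mark with a prime the objects attached to the state $(I\setminus\{i\},E\cap\ker x)$. Then $B'^*B'+t$ is the compression of $T_i$ to $E\cap\ker x$. By the Schur complement formula and \eqref{T},
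\begin{equation}\label{step}
|x|_E^2\,p'=p\rho,\qquad\rho R'=\frac{\rho Q_i-Q_ix^*xQ_i}{u_i},\qquad\text{where }\rho=xQ_ix^* .
\end{equation}
Therefore
\begin{equation}\label{r}
r:=\av\rho=x\bar Q_ix^*=|x|_E^2F'/F,\qquad\mu'=\rho\mu/r .
\end{equation}

We start from the state $(\{1,\dots,N\},\C^N)$, for which $F=e^{2\Phi}$. At stage $m=N,\dots,1$ we choose an index $i\in I$, without looking at the rows $g_l$, $l\in I$. We then apply the above step with $x=a_i+g_i$, and call the ratio $r_m$. If $x$ vanishes on $E$, then $r_m=0$; in that case we stop and set the later ratios equal to $1$. Since $|x|_E$ is the distance from $x$ to the span of the rows exposed before it,
\begin{equation}\label{product}
|\det(A+G)|^2=e^{2\Phi}\prod_{m=1}^Nr_m .
\end{equation}
By \eqref{key}, each $r_m$ has conditional mean $1$. This uses only that the entries of $G$ are independent and centered with unit variance, and it proves the second equality in \eqref{Phi}.

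When we discuss a single step, we condition on the state and on $i$, drop the index $i$, and write $g=(\xi_1,\dots,\xi_N)$. Then $X:=r-1=X_0+X_1$, where
\[
X_0=2\Re(g\bar w)+\sum_{j\ne l}\bar Q_{jl}\,\xi_j\xi_l^*,\qquad X_1=\sum_j\bar Q_{jj}(|\xi_j|^2-1).
\]
Put $d=\sum_j\bar Q_{jj}^2\le v$. We always have $\E X_0^2\lesssim v$. If $\E|\xi|^4<\infty$, then
\begin{equation}\label{four}
\E X_0^4\lesssim v^2,\qquad\E X_1^2\lesssim d,\qquad\prob(r<1/2)\lesssim v^2 .
\end{equation}
The first bound is a case of Bonami's inequality $\|f\|_4\le C^k\|f\|_2$ for multilinear polynomials of degree $k$ in independent centered variables with a fourth moment, see \cite[Section 3]{MOO}. The third follows from the first and from $\prob(X_1<-1/4)\le e^{-c/d}$, which is Bernstein's lower tail bound for sums of independent nonnegative variables.

\subsection{Random noise matrix}
In this subsection we always choose an index that minimizes $q_i$. By \eqref{key}, at stage $m$ we then have
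\begin{equation}\label{greedy}
q\le1/m,\qquad|\bar w|^2\le1/m,\qquad v\le2/m .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
We may assume $\gamma\le1$. For a unit vector $b$ we have $\prob(|xb|\le\varepsilon)\lesssim\varepsilon^{\gamma/2}$. Indeed, if some $|b_j|\ge\sqrt\varepsilon$, we condition on all variables but $\xi_j$. Otherwise we apply the Berry--Esseen theorem to the real or the imaginary part of $gb$, whichever has the larger variance.

If $b$ is a top eigenvector of $\bar Q$, then $r\ge q|xb|^2$. Together with \eqref{four} this gives, for $\varepsilon<1/2$,
\[
\prob(r\le\varepsilon)\lesssim\min\big(q^2,(\varepsilon/q)^{\gamma/4}\big)\le q^{4/3}(\varepsilon/q)^{\gamma/12}\le q\varepsilon^{\gamma/12}.
\]
Let $s=\gamma/24$. As $r^{-s}\le1-sX+CX^2+r^{-s}\one_{r<1/2}$, we get $\E r^{-s}\le1+C/m$. Hence $\E\prod r_m^{-s}\le N^C$, while $\E\prod r_m=1$. Markov's inequality and \eqref{product} finish the proof.
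\end{proof}

For part (i) we use the Kolmogorov--Rogozin inequality in the plane \cite{Ess}, in the following form. There is $c_0>0$ such that $\sup_z\prob(|\xi-z|\le c_0)\le1-c_0$ and, whenever at least $k$ of the numbers $b_j$ satisfy $|b_j|\ge\varepsilon$,
\begin{equation}\label{KR}
\sup_z\prob\Big(\Big|\sum_jb_j\xi_j-z\Big|\le c_0\varepsilon\Big)\lesssim(k+1)^{-1/2}.
\end{equation}
We may assume that $N$ is large. Note that $mh_m$ is nondecreasing, so $h_m\gtrsim1/m$.

\begin{lem}\label{lem:step}
There are $c_1\in(0,1)$ and a summable sequence $(\pi_m)$, depending only on the law of $\xi$, such that at stage $m$
\[
\E\min(X^2,|X|)\lesssim h_m,\qquad\prob(r<c_1)\lesssim h_m/m,\qquad\prob(r<N^{-4})\le\pi_m .
\]
\end{lem}

\begin{proof}
Split $X_1$ into two centered sums by truncating $|\xi_j|^2$ at $m$. The first has variance at most $m^{-1}\E[|\xi|^4;|\xi|^2\le m]$, and the second has $L^1$ norm at most $2\E[|\xi|^2;|\xi|^2>m]$. With $\E X_0^2\lesssim1/m$ this proves the first bound.

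Suppose that $\tr\bar Q\ge1/2$. Fix $K_0$ such that $\{|\xi|\le K_0\}$ has probability at least $1/2$ and the variance $\varsigma^2$ of $\xi$ conditioned on this event is positive. Let $J=\{j:|\xi_j|\le K_0\}$. By Hoeffding's inequality, $\sum_{j\in J}\bar Q_{jj}\ge1/8$ with probability at least $1-e^{-cm}$. Condition on such a $J$ and on $(\xi_j)_{j\notin J}$. Then $x=\tilde a+\tilde g$, where $\tilde a$ is fixed and $\tilde g$ is supported on $J$ with independent, centered, bounded entries. The conditional mean of $r$ is
\[
M=\tilde a\bar Q\tilde a^*+\varsigma^2\sum_{j\in J}\bar Q_{jj}\ge\varsigma^2/8,
\]
and its fourth central moment is $\lesssim(|\bar Q\tilde a^*|^2+\sum_{j,l\in J}|\bar Q_{jl}|^2)^2\lesssim(M/m)^2$. Hence $\prob(r<c_1)\lesssim m^{-2}$ for $c_1=\min(1,\varsigma^2)/16$. This gives both remaining bounds in this case.

Suppose now that $\tr\bar Q<1/2$, so that $b=a\bar Qa^*\in(1/2,1]$. By Cauchy--Schwarz, $r\ge|b+g\bar w|^2$. Thus $r<c_1$ forces $|g\bar w|\ge1/4$. Bennett's inequality implies that $\prob(\sum U_j\ge2y)\le(e\sum\E U_j^2/2y^2)^2$ for independent $U_j\le y$ with $\E U_j\le0$. Apply it with $y=1/16$ to $\pm\Re(\bar w_j\xi_j)$ and $\pm\Im(\bar w_j\xi_j)$, truncated from above at $y$. We obtain
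\[
\prob\big(r<c_1,\ \max_j|\bar w_j\xi_j|\le1/16\big)\lesssim m^{-2}.
\]
Since $\sum_j\prob(|\bar w_j\xi|>1/16)\lesssim\sum_j|\bar w_j|^2h_m\le h_m/m$, the second bound follows.

For the third, label the coordinates so that $|\bar w_j|$ is nonincreasing. Then $|\bar w_j|^2\le1/(mj)$. If $c_0|\bar w_j|\ge N^{-2}$, we condition on $\xi_j$ and use \eqref{KR} to get
\[
\prob\big(r<N^{-4},\ |\bar w_j\xi_j|>1/16\big)\lesssim j^{-1/2}\,\prob(256|\xi|^2>mj).
\]
The other $j$ contribute $O(N^{-3})$ in total, by Chebyshev's inequality. So we may take
\[
\pi_m=Cm^{-2}+C\sum_{j\ge1}j^{-1/2}\,\prob(256|\xi|^2>mj).
\]
This is summable because $\sum_m\prob(256|\xi|^2>mj)\le256/j$.
\end{proof}

We also need a crude bound on the smallest singular value that holds for every shift. The last step of its proof is the ``invertibility via distance'' argument of Rudelson and Vershynin \cite{RV}.

\begin{lem}\label{lem:smin}
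Let $K=N+\|A\|$. Then $\prob(s_N(A+G)\le K^{-11})\lesssim N^{-1/2}$.
\end{lem}

\begin{proof}
Let $M$ be either $(A+G)^{T}$ or $A+G$ with one row deleted, and let $k=\lceil cN\rceil$ with $c$ small. We claim that, with probability at least $1-2N^{-2}$, every unit vector $b$ with $|Mb|\le K^{-2}$ has at least $k$ coordinates of modulus at least $K^{-5}$.

Let $V$ be a fixed subspace of dimension $l<k$. Choose an $l\times l$ minor of maximal modulus in a basis matrix of $V$, with row set $J$. By Cramer's rule, $V$ is given by equations $x_j=\sum_{i\in J}\gamma_{ji}x_i$, $j\notin J$, with $|\gamma_{ji}|\le1$. A vector within distance $c_0/N$ of $V$ satisfies each equation up to $c_0$. For a column of $M$ this has probability at most $(1-c_0)^{N/2}$, as we see by conditioning on its coordinates in $J$.

A union bound shows that, with probability $1-e^{-c'N}$, each column of $M$ is at distance at least $c_0/N$ from the span of any $k-1$ others. Also $\|M\|\le\|A\|+\|G\|_\HS\le K^2$ with probability at least $1-N^{-2}$. On these events, a unit vector $b$ with fewer than $k$ coordinates of modulus at least $K^{-5}$ satisfies
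\[
|Mb|\ge c_0N^{-3/2}-K^2\sqrt NK^{-5}>K^{-2}.
\]
This proves the claim.

Apply the claim to a unit vector annihilated by all rows but the $i$-th, chosen independently of that row. By \eqref{KR}, the $i$-th row is within $K^{-6}$ of the span of the others with probability $O(N^{-1/2})$. On the other hand, if $s_N(A+G)\le K^{-11}$ and the claim holds for the transpose, then at least $k$ rows have this property. Markov's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $\mathcal L=\sum_m\log\max(r_m,K^{-30})$. At each stage,
\[
\log\max(r,K^{-30})\ge X-C\min(X^2,|X|)-4\log N\,\one_{r<c_1}-30\log K\,\one_{r<N^{-4}} .
\]
For $m\ge\sqrt N$ we have $h_m\log N/m\lesssim h_m$. For $m<\sqrt N$ we have $H_N\ge\sum_{l=m}^Nmh_m/l\ge\frac12mh_m\log N$, so that $h_m\log N/m\le2H_N/m^2$. Lemma \ref{lem:step} therefore gives $-\E\mathcal L\lesssim H_N+\log K$. Since $\E e^{\mathcal L}\le(1+K^{-30})^N\le e$, it follows that $\E|\mathcal L|\lesssim H_N+\log K$.

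On $E$ we have $Q\ge uR\ge t(K^2+t)^{-2}$. Also $\mu([1,10(N+1)])\ge1/e-1/10$, because $\mu$ is a mixture of Gamma laws with $\tau\le N+1$. Hence
\[
r_m\gtrsim K^{-4}|x|_E^2\ge K^{-4}s_N(A+G)^2 .
\]
Outside the event of Lemma \ref{lem:smin}, every $r_m$ thus exceeds $K^{-30}$, and then $\mathcal L=2\log|\det(A+G)|-2\Phi$ by \eqref{product}. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The quantity in question is $(2\pi)^{-1}\int U_N\Delta\varphi$, where
\[
U_N(z)=N^{-1}\big(\log|\det(A+\delta G-z)|-\Phi(A-z,\delta)\big).
\]
Let $D$ be a disc containing the support of $\varphi$. Theorem \ref{thm:main}(i) and dominated convergence give $\E\int_D\min(1,|U_N|)\to0$. Moreover $\int_DU_N^2$ is bounded in probability. Indeed, $\E\sum|\lambda_j|^2\le\E\|A+\delta G\|_\HS^2=O(N)$, and $\log|\det(A-z)|\le\Phi(A-z,\delta)\le O(N)$ on $D$ by \eqref{sandwich}. By Cauchy--Schwarz, $\int_D|U_N|\to0$ in probability.
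\end{proof}

\section{Logarithmic law}

We now work under the hypotheses of Theorem \ref{thm:clt}. Expanding the square gives, in both cases,
\begin{equation}\label{var}
\E X_0^2=\frac2\beta(v-d).
\end{equation}
We will show that the sum of the $v$'s over the stages is close to $\log W$, that the sum of the $d$'s is bounded, and that the last stages contribute little.

\subsection{Estimates for one step}
Fix a state with $m\ge1$ and put $\zeta=(t-\tau)/\sqrt W$. We use the following standard facts about log-concave laws on $(0,\infty)$, see \cite[Section 5]{LV}. The density is at most $W^{-1/2}$, each side of the mean has mass at least $1/e$, $\av{|\zeta|^k}\le C_k$, and $\av{t^k}\le k!\,\tau^k$. By the first two facts, the integral of $(t-b)^2$ over either side of the mean is $\gtrsim W$, for every real $b$.

\begin{lem}\label{lem:R}
We have $\av{(1+|\zeta|)^k\|R\|}\le C_k/\tau$ and $\|R(\tau)\|_\HS^2\lesssim1/W$.
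\end{lem}

\begin{proof}
Write $\|R\|=1/(\lambda+t)$, with $\lambda$ the least eigenvalue of $B^*B$. The probability measure $\mu_1$ proportional to $\mu/(\lambda+t)$ is again log-concave. Let $\tau_1$ and $W_1\le\tau_1^2$ be its mean and variance. Then $\mu=(\lambda+t)\mu_1/(\lambda+\tau_1)$, whence
\[
0\le\tau-\tau_1=W_1/(\lambda+\tau_1)\le\sqrt{W_1}\le\tau_1 .
\]
Since $\mu\ge\mu_1$ on $[\tau_1,\infty)$, we have $W\gtrsim W_1$. Thus
\[
\av{(1+|\zeta|)^k\|R\|}=(\lambda+\tau_1)^{-1}\int(1+|\zeta|)^k\,d\mu_1\le C_k/\tau .
\]
Next, \eqref{ibp} with $\varphi=t-\tau$ and the resolvent identity give
\[
1\ge-\av{(t-\tau)\tr R}=\av{(t-\tau)^2\tr R(t)R(\tau)}\ge\|R(\tau)\|_\HS^2\av{(t-\tau)^2\one_{t\le\tau}}\gtrsim W\|R(\tau)\|_\HS^2 .\qedhere
\]
\end{proof}

Put $\theta=|t-\tau|(\|R(t)\|+1/\tau)$. By Lemma \ref{lem:R}, \eqref{one} and \eqref{tauW},
\begin{equation}\label{theta}
v_i\le2q_i\lesssim1/\tau,\qquad\av{(1+\zeta^2)\theta}\lesssim\sqrt W/\tau\le1 .
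\end{equation}
We regard $Z_i=(Q_i,\sqrt2\,w_i)$ as a vector in a real Hilbert space, with the Hilbert--Schmidt norm on the first component. Then $v_i=\|\av{Z_i}\|^2$. Let
\[
\varepsilon_i=\av{(1+\zeta^2)\|Z_i(t)-Z_i(\tau)\|}.
\]
Since $\rho=1-u+2\Re(gw)+gQg^*$, we have for real $\varphi$
\begin{equation}\label{centered}
\Var\av{\varphi\rho}\lesssim\|\av{\varphi Z}\|^2\lesssim\varepsilon^2\qquad\text{if }\av\varphi=0\text{ and }|\varphi|\lesssim1+\zeta^2 .
\end{equation}

\begin{lem}\label{lem:eps}
We have $\sum_i\varepsilon_i^2\lesssim1/\tau$.
\end{lem}

\begin{proof}
By \eqref{T}, the eigenvectors of $Q_i(t)$ on $E$ do not depend on $t$, and its eigenvalues are $(u_i/t)\cdot t/(\nu+t)$ with constants $\nu\ge0$. Divide each of these two factors by its value at $\tau$. The first quotient differs from $1$ by at most $|t-\tau|\|R(t)\|$, the second by at most $|t-\tau|/\tau$, and they lie on opposite sides of $1$. Hence $\|Q_i(t)-Q_i(\tau)\|_\HS\le\theta\|Q_i(\tau)\|_\HS$. By \eqref{one}, \eqref{sums} and Lemma \ref{lem:R},
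\[
\sum_i\|Q_i(\tau)\|_\HS^2\le\|R(\tau)\|_\HS^2\big(\tau\|R(\tau)\|_\HS+1\big)^2\lesssim\tau/W .
\]
Furthermore,
\[
\sum_i|w_i(t)-w_i(\tau)|^2=(t-\tau)^2\tr\big(R(\tau)^2R(t)^2B^*B\big)\le(t-\tau)^2\|R(t)\|\,\|R(\tau)\|_\HS^2\lesssim\theta^2\tau/W .
\]
Minkowski's inequality and \eqref{theta} now give $(\sum\varepsilon_i^2)^{1/2}\lesssim\sqrt{\tau/W}\cdot\sqrt W/\tau$.
\end{proof}

By \eqref{r}, the new variance satisfies
\begin{equation}\label{Wstep}
\frac{W'}W=1+\frac{b_2}r-\frac{b_1^2}{r^2},\qquad b_1=\av{\zeta\rho},\quad b_2=\av{(\zeta^2-1)\rho}.
\end{equation}
The next lemma identifies its drift. It is suggested by the duality formula for the deformed complex Ginibre ensemble (see \cite{LZ}), by which $W=\E|\det|^4/(\E|\det|^2)^2$ for that ensemble. We give a direct proof.

\begin{lem}\label{lem:drift}
We have $\E b_2\le0$, and $\kappa:=(\E b_1)^2-\E b_2=v+O(\sqrt v\,\varepsilon+\varepsilon^2)$.
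\end{lem}

\begin{proof}
Since $\E\rho=1-u+\tr Q$, \eqref{ibp2} gives $\E\av{\psi\rho}=\av\psi-\av{\dot\psi u}$. Therefore $\E b_1=-\av u/\sqrt W$ and $\E b_2=-2\av{(t-\tau)u}/W$. The latter is nonpositive because $u$ is nondecreasing. The resolvent identities for $R$ and $T^{-1}$ give
\[
(t-s)\,w(t)^*w(s)=u(t)-u(s),\qquad(t-s)\tr Q(t)Q(s)=u(t)\tr Q(s)-u(s)\tr Q(t).
\]
Multiply by $t-s$ and integrate against $\mu\otimes\mu$. In the second identity use symmetry, and then \eqref{ibp2} in the variable $s$ with $\psi(s)=t-s$. We find
\begin{gather*}
\iint(t-s)^2w(t)^*w(s)=2\av{(t-\tau)u},\\
\frac12\iint(t-s)^2\tr Q(t)Q(s)=\iint(t-s+1)u(t)u(s)=\av u^2 .
\end{gather*}
Consequently
\[
\kappa=\frac1{2W}\iint(t-s)^2\big(Z(t),Z(s)\big)=v+\big(\av{(\zeta^2-1)Z},\av Z\big)-\|\av{\zeta Z}\|^2,
\]
and \eqref{centered} finishes the proof.
\end{proof}

To control the influence of single entries, we put
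\[
S=\av{tR},\qquad\Lambda=\sum_jS_{jj}^2 .
\]
By \eqref{sums}, \eqref{ibp2}, and \eqref{ibp} with $\varphi=tR$,
\begin{equation}\label{S}
0\le S\le1,\qquad\tr S=\tau-1,\qquad S=\sum_i\bar Q_i .
\end{equation}
For the step with index $i$ let $\Delta_i=r(S'-S)=\av{t\rho R'}-rS$, with $\Delta_i=0$ if $r=0$.

\begin{lem}\label{lem:S}
We have $\E\Delta_i=-\bar Q_i$, and $\sum_i\E(\Delta_i)_{jj}^2\lesssim S_{jj}^2/\tau$ for every $j$. In particular $\sum_id_i\lesssim\Lambda/\tau$.
\end{lem}

\begin{proof}
We have $\E\rho=1+\dot u+u(\tr R-1)$, and $\dot Q=(\dot uQ-Q^2)/u$ by \eqref{T}. So \eqref{step} gives
\[
\E\rho R'=\frac{(\E\rho)Q-ww^*-Q^2}u=R+\dot Q+(\tr R-1)Q .
\]
The first assertion now follows from \eqref{ibp} with $\varphi=tQ$.

As $tR(t)$ is nondecreasing, $\tau R(\tau)\le eS$. Also $R(t)\le(1+\theta)R(\tau)$ and $t/\tau\le1+|\zeta|$. Hence
\begin{equation}\label{compare}
tR_{jj}\lesssim(1+|\zeta|)S_{jj},\qquad R_{jj}\lesssim(1+\theta)S_{jj}/\tau,\qquad\|R\|_\HS\lesssim(1+\theta)\tau^{-1/2}.
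\end{equation}
With $\alpha=1+gw$ and $y=Rg^*$ we have $Qx^*=\alpha^*w+uy$ and $\rho=|\alpha|^2+u(gRg^*-1)$. Inserting this in \eqref{step} gives
\[
\Delta=\av{\rho(tR-S)}+\av{tV},\qquad V=(gRg^*-1)ww^*-\alpha^*wy^*-\alpha yw^*-uyy^* .
\]
By \eqref{compare}, \eqref{centered} and Lemma \ref{lem:eps}, the variances of $\av{\rho(tR-S)_{jj}}$ sum over $i$ to $O(S_{jj}^2/\tau)$. For fixed $t$, we have
\[
\Var(gRg^*)\lesssim\|R\|_\HS^2,\qquad\|\alpha\|_4\lesssim1+\|R\|^{1/2},\qquad\|y_j\|_4^2\lesssim\|R\|R_{jj}\le R_{jj}/t .
\]
Using \eqref{sums}, and in particular $\sum_i|(w_i)_j|^2\le R_{jj}$, we deduce
\[
\Big(\sum_i\Var\,(tV_i)_{jj}\Big)^{1/2}+\Big(\sum_i(Q_i)_{jj}^2\Big)^{1/2}\lesssim tR_{jj}\big(\|R\|_\HS+\|R\|^{1/2}\big)+R_{jj}.
\]
By \eqref{compare}, \eqref{theta} and Lemma \ref{lem:R}, the $\mu$-integral of the right side is $O(S_{jj}\tau^{-1/2})$. Minkowski's inequality thus bounds both the variances and the squared means of the $(\Delta_i)_{jj}$ as required.
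\end{proof}

\subsection{The last rows}
When $\tau$ is bounded and $\Lambda$ is small, we can compare with Gaussian noise. The comparison is the invariance principle of Mossel, O'Donnell and Oleszkiewicz \cite{MOO}.

\begin{lem}\label{lem:end}
For all $L\ge1$ and $\eta>0$ there are $y,\lambda>0$ with the following property. If the state at stage $m$ has $\tau\le L$ and $\Lambda\le\lambda$, then, conditionally on it, $\prob(|\log\prod_{l\le m}r_l|>y)\le\eta$.
\end{lem}

\begin{proof}
Whatever the order of exposure, $\prod_{l\le m}r_l=|f(G)|^2$, where
\[
f(G)=F^{-1/2}\det\big((a_i+g_i)|_E\big)_{i\in I}
\]
is computed in an orthonormal basis of $E$. Since $\E|f|^2=1$, only small values of $|f|$ need attention.

The polynomial $f$ is affine in each entry, and its monomials are orthogonal. Exposing row $i$ first shows that $\E[|f|^2\mid g_i]=(a_i+g_i)\bar Q_i(a_i+g_i)^*$ for every value of $g_i$. So, by \eqref{S}, the influences $\iota_{ij}=\E|\partial f/\partial G_{ij}|^2=(\bar Q_i)_{jj}$ satisfy
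\[
\iota_{ij}\le\sqrt\Lambda,\qquad\sum_{i,j}\iota_{ij}\le L .
\]
If $f_k$ is the part of $f$ of degree at most $k$, it follows that $\|f-f_k\|_2^2\le L/k$.

Let $\Gamma$ have i.i.d.\ centered Gaussian entries whose real and imaginary parts have the covariance matrix of those of $\xi$. In $f_k$, replace the entries of $G$ by those of $\Gamma$ one at a time. Taylor's formula and Bonami's inequality bound the cost of one replacement by $C_\varphi C^k\iota_{ij}^{3/2}$, for a test function $\varphi\in C_c^\infty(\C)$. Thus
\[
|\E\varphi(f(G))-\E\varphi(f(\Gamma))|\le C_\varphi\big((L/k)^{1/2}+C^kL\Lambda^{1/4}\big).
\]
Choosing first $\varphi$, then $k$, then $\lambda$, we see that it suffices to prove
\begin{equation}\label{gauss}
P_\epsilon^2\log(1/\epsilon)\le C_L,\qquad\text{where }P_\epsilon=\prob(|f(\Gamma)|\le\epsilon),\quad0<\epsilon<1 .
\end{equation}

Let $\mathcal A=\{|f(\Gamma)|\ge1/2\}$. Then $1=\|f\|_2\le\frac12+(L/k)^{1/2}+C^k\prob(\mathcal A)^{1/4}$ for every $k$, so $\prob(\mathcal A)\ge c_L$. With an independent copy $\tilde\Gamma$, consider the entire function
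\[
\phi(\omega)=f(\Gamma\cos\omega+\tilde\Gamma\sin\omega).
\]
The entries of the argument are independent and centered, with variance $s=\cosh(2\Im\omega)$. By scaling, and since $\av{t^k}\le k!\,\tau^k$,
\[
\E|\phi(\omega)|^2=F^{-1}\int_0^\infty e^{-t}p(st)\,dt=s^{-1}\av{e^{(1-1/s)t}}\le2\qquad\text{if }s\le1+1/(2L).
\]
Fix an open ellipse $O\supset[0,\pi/2]$ whose closure lies in the interior of this strip, and let $M=1+\sup_O|\phi|$. By subharmonicity, $\E M^2\le C_L$. On $\mathcal A$ the function $\log(M/|\phi|)$ is nonnegative and superharmonic in $O$. The Riesz decomposition and Harnack's inequality therefore give
\[
\int_0^{\pi/2}\log\frac M{|\phi(\omega)|}\,d\omega\le C_L\log\frac M{|\phi(0)|}\le C_L\log2M\qquad\text{on }\mathcal A .
\]
For $\omega\in[0,\pi/2]$, the Hermite expansion (Gebelein's inequality) shows that the indicators of $\mathcal A$ and of $\{|\phi(\omega)|\le\epsilon\}$ have covariance at most $\cos\omega$ in modulus. Taking expectations in the last display, we obtain
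\[
\log(1/\epsilon)\int_0^{\pi/2}(c_LP_\epsilon-\cos\omega)_+\,d\omega\le C_L .
\]
The integral is at least $(c_LP_\epsilon)^2/2$, which proves \eqref{gauss}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:clt}}
We now choose the index uniformly at random from $I$ at each stage. From here on a subscript $m$ refers to the stage, so that $W_N=W(A,1)$. Let $\E_m$ denote the conditional expectation given everything before stage $m$. It averages over both the index and the row. Put
\[
n_m=(\tau_N-1)m/N .
\]
By \eqref{tauW}, $n_m\le m$ and $n_N\to\infty$. Let $L\le n_N$ be large, and let $m_0$ be the least $m$ with $n_m\ge L$. Then $n_{m_0}\le L+1$ and
\begin{equation}\label{clock}
\sum_{m>m_0}\frac1{m\sqrt{n_m}}\lesssim L^{-1/2}.
\end{equation}
Implied constants do not depend on $L$. Let $Y_m=(\tau_m-1)/n_m$, and define
\[
\Omega_m=\{r_l\ge1/2\text{ for all }l>m,\ \ 1/2\le Y_l\le2\text{ for all }l\ge m\}.
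\]
We write $\sum'$ for $\sum_{m>m_0}\one_{\Omega_m}$. On $\Omega_m$, $m>m_0$, we have by \eqref{key}, \eqref{theta} and Lemmas \ref{lem:eps} and \ref{lem:S}
\begin{equation}\label{avg}
\E_mv\le\frac2m,\qquad v+\varepsilon^2\lesssim\frac1{n_m},\qquad\E_m\varepsilon^2\lesssim\frac1{mn_m},\qquad\E_md\lesssim\frac{\Lambda_m}{mn_m}.
\end{equation}
Let $\hat\Delta=\one_{r\ge1/2}\Delta/r$, so that $S'=S+\hat\Delta$ when $r\ge1/2$. Note that $|\one_{r\ge1/2}/r-1|\le2|X|$. Lemma \ref{lem:S}, \eqref{S} and Cauchy--Schwarz give, on $\Omega_m$,
\begin{equation}\label{hat}
\Big|\E_m\hat\Delta_{jj}+\frac{S_{jj}}m\Big|\lesssim\frac{S_{jj}}{m\sqrt{n_m}},\qquad\E_m\hat\Delta_{jj}^2\lesssim\frac{S_{jj}^2}{mn_m}.
\end{equation}

\smallskip
\emph{Step 1: $\prob(\Omega_{m_0})\ge1-CL^{-1/2}$.} By \eqref{four}, \eqref{avg} and \eqref{clock}, $\E\sum'\one_{r_m<1/2}\lesssim L^{-1/2}$. When $r_m\ge1/2$,
\[
Y_{m-1}-Y_m=\big(\tr\hat\Delta+\tr S/m\big)/n_{m-1}.
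\]
By \eqref{hat}, on $\Omega_m$ the right side has conditional mean $O(1/(m\sqrt{n_m}))$ and conditional second moment $O(1/(mn_m))$. Multiply it by $\one_{\Omega_m}$. By \eqref{clock} and Doob's inequality, all partial sums of the resulting terms lie in $[-1/2,1/2]$ with probability at least $1-CL^{-1/2}$. Since $Y_N=1$, the claim follows by downward induction on $m$.

\smallskip
\emph{Step 2: single entries have small influence.} By \eqref{hat},
\[
\E[\one_{\Omega_{m-1}}\Lambda_{m-1}]\le\E\Big[\one_{\Omega_m}\sum_j(S_{jj}+\hat\Delta_{jj})^2\Big]\le\Big(1-\frac2m+\frac C{m\sqrt{n_m}}\Big)\E[\one_{\Omega_m}\Lambda_m].
\]
Moreover $\Lambda_N\le n_N$ by \eqref{S}. Hence $\E[\one_{\Omega_m}\Lambda_m]\lesssim n_N(m/N)^2$ for $m\ge m_0$. In particular,
\begin{equation}\label{deloc}
\E[\one_{\Omega_m}d_m]\lesssim1/N\quad(m>m_0),\qquad\E[\one_{\Omega_{m_0}}\Lambda_{m_0}]\lesssim L^2/n_N .
\end{equation}

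\smallskip
\emph{Step 3: the total variance.} In \eqref{Wstep} let $\eta=|b_1-\E b_1|+|b_2-\E b_2|$. Given the index, $\E\eta^2\lesssim\varepsilon^2$ by \eqref{centered}. Hence $\E\sum'\one_{\eta>1/100}\lesssim L^{-1/2}$. By Lemma \ref{lem:drift}, $|b_1|\le\sqrt\kappa+\eta$ and $|b_2|\le\kappa+\eta$, and on $\Omega_m$ we have $\kappa\lesssim v+\varepsilon^2\lesssim1/L$. If in addition $r\ge1/2$ and $\eta\le1/100$, we may expand the logarithm:
\[
\log\frac{W'}W=-\kappa+(b_2-\E b_2)+O\big((|X|+\sqrt\kappa)(\kappa+\eta)+\eta^2\big).
\]
Given the index, the expression inside $O(\cdot)$ has mean $\lesssim(\sqrt v+\varepsilon)(v+\varepsilon)$, and $|\kappa-v|$ obeys the same bound. By \eqref{avg}, the average of this bound over the index is $O(1/(m\sqrt{n_m}))$. The martingale $\sum'(b_2-\E b_2)$ has variance $\lesssim\E\sum'\varepsilon^2\lesssim L^{-1/2}$. Finally, $1\le W_{m_0}\le(2L+3)^2$ on $\Omega_{m_0}$. Summing over the stages and using Step 1, we conclude that
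\begin{equation}\label{total}
\sum\nolimits'v=\log W_N+O(\log L)\qquad\text{with probability at least }1-CL^{-1/2}.
\end{equation}

\smallskip
\emph{Step 4: conclusion.} For fixed $L$, Lemma \ref{lem:end} and \eqref{deloc} show that
\begin{equation}\label{tail}
\prob\Big(\Omega_{m_0}\cap\Big\{\Big|\log\prod_{l\le m_0}r_l\Big|>(\log W_N)^{1/4}\Big\}\Big)\longrightarrow0 .
\end{equation}
By a diagonal argument, this remains true for some sequence $L=L_N\to\infty$ with $L_N\le\log W_N$. We fix such a sequence. Then $\prob(\Omega_{m_0})\to1$.

For $r\ge1/2$ we have
\[
\log r=X_0+X_1-\tfrac12X_0^2+O\big(|X_0|^3+|X_0X_1|+X_1^2\big).
\]
By \eqref{four}, \eqref{avg} and \eqref{deloc}, the sum $\sum'$ of the expression inside $O(\cdot)$ has expectation at most
\[
C\sum_{m_0<m\le N}\Big(\frac1{m\sqrt{n_m}}+\frac1{\sqrt{mN}}+\frac1N\Big)\lesssim1 .
\]
Likewise $\E\sum'd\lesssim1$ and $\E\sum'X_0^4\lesssim1$. So, in view of \eqref{var}, the martingales $\sum'X_1$ and $\sum'(X_0^2-\frac2\beta(v-d))$ have bounded variance. Combining this with \eqref{product}, \eqref{total} and \eqref{tail}, we obtain
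\[
2\log|\det(A+G)|-2\Phi=\sum\nolimits'X_0-\frac1\beta\log W_N+o\big(\sqrt{\log W_N}\big)\qquad\text{in probability}.
\]
Include in the filtration the index chosen at the next stage. The conditional variances of the martingale $\sum'X_0$ then add up to $\frac2\beta\sum'(v-d)=(4+o(1))\sigma^2$ in probability. Lyapunov's condition holds because $\E\sum'X_0^4\lesssim1$ and $\sigma\to\infty$. By the martingale central limit theorem \cite[Corollary 3.1]{HH}, $(2\sigma)^{-1}\sum'X_0$ converges in law to $\mathcal N(0,1)$. Since $\beta^{-1}\log W_N=2\sigma^2$, the theorem follows. \qed

\end{document}
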